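\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sar}{\textsc{Sample-and-Round}\xspace}
\newcommand{\round}{\textsc{Round}_S}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Sample and Round}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with interdependent values, each bidder holds a private signal and has a private valuation that depends on everyone's signals. A bidder who reports a lower signal can make her rivals look weaker. A valuation is $d$-self-bounding if the fractions of it that the individual rivals can remove in this way add up to at most $d$. Monotone submodular valuations have $d=1$, and polynomials of degree $d$ with nonnegative coefficients are $d$-self-bounding. For a single item, the best approximation of social welfare achievable by a truthful mechanism was known to lie between $d+1$ and about $2.77(d+1)$.

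We determine this ratio up to an additive constant. Our main result is that the \sar mechanism is truthful in expectation and provides a $(d+4)$-approximation. Under an arbitrary matroid constraint it provides a $(d+4+3\ln(d+1))$-approximation, which is asymptotically optimal. Both ratios increase by only one when $d$ is unknown to the seller.
\end{abstract}

\section{Introduction}

A firm that bids for a drilling lease has surveyed the site, and so have its competitors. Each survey says something about what the lease is worth to every firm, but the firms differ in how they weigh and combine the evidence. The seller knows neither the surveys nor the way they are combined. If she simply collects this information and awards the lease to the firm with the highest value, then a firm may do well to understate its own findings, because this lowers the values attributed to its competitors.

This is the model of interdependent values of Milgrom and Weber~\cite{MW82}, in the version with private valuation functions introduced by Eden, Goldner, and Zheng~\cite{EGZ22}. Without assumptions on the valuations, no truthful mechanism has a better worst-case guarantee than giving the item to a random bidder. One therefore has to limit the influence that bidders have on each other.

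Two such limits have been studied. A valuation is \emph{$d$-critical} if at each profile of signals at most $d$ rivals are able to lower it. It is \emph{$d$-self-bounding} if any number of rivals may be able to lower it, but the fractions they can remove individually sum to at most $d$. The second class is much larger. It contains, for example, every polynomial of degree $d$ with nonnegative coefficients in nonnegative signals, and for $d=1$ it contains the monotone valuations that are submodular over signals.

For $d$-critical valuations the best approximation ratio of a truthful mechanism is exactly $d+1$~\cite{EFMM24}. For $d$-self-bounding valuations it has been known only up to a constant factor: the mechanism of Eden et al.~\cite{EFGMM23} has a ratio of about $2.77(d+1)$, and the lower bound is again $d+1$. This leaves open whether many small influences cost more than a few decisive ones of the same total size. There is a reason to suspect that they do. Small influences matter when values are nearly tied, so a mechanism has to blur the comparison of values. Blurring loses a constant fraction of the welfare, and this loss appears to multiply the factor $d$.

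In this paper we show that the loss can be made additive. We blur values in a way that charges an influence of size $\delta$ no more than $\delta$. We then recover the lost welfare by comparing each bidder to only a random third of her rivals, and this second step does not increase the charge for influence.

\par\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:lb} we recall the example behind the lower bound of $d+1$ (Theorem~\ref{thm:lb}).

In Section~\ref{sec:round} we introduce a test, termed $\round$, that is parameterized by a set $S$ of bidders. It rounds values down to the points of a scale-invariant Poisson process. It then asks whether a bidder beats the members of $S$, once these have been weakened as much as her signal allows. Our main technical result bounds the effect of the weakening.

\par\medskip
\textsc{Theorem~\ref{thm:excess}.}
\emph{For a single item and any set $S$, weakening the rivals increases the expected number of bidders who pass $\round$ by at most $d+1$.}
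\medskip

The proof constructs a probability distribution on $S$ that is the same for all bidders, such that the gain of each bidder is at most her average influence under this distribution.

In Section~\ref{sec:sample} we choose $S$ at random. The resulting mechanism, \sar, yields the main result of the paper.

\par\medskip
\textsc{Theorem~\ref{thm:main}.}
\emph{For a single item and $d$-self-bounding valuations, \sar is truthful and provides a $(d+4)$-approximation.}
\medskip

The optimal ratio thus lies between $d+1$ and $d+4$ for every integer $d\geq1$. The theorem allows any number of bidders and arbitrary signal spaces, and it does not require valuations to be monotone.

In Section~\ref{sec:matroid} we let the sets of bidders that can be served together form a matroid.

\par\medskip
\textsc{Theorem~\ref{thm:matroid}.}
\emph{For any matroid and $d$-self-bounding valuations, \sar is truthful and provides a $(d+4+3\ln(d+1))$-approximation.}
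\medskip

The optimal ratio over all matroids is therefore $(1+o(1))d$. We finally show that the seller need not know $d$, at the cost of adding one to either ratio (Corollary~\ref{cor:unknown}).

\par\medskip
\noindent\textbf{Open problems and future work.}
We do not determine the ratio exactly. For a single item an additive gap of $3$ remains. This gap is substantial when $d$ is small, and we have made no attempt to optimize for that case. For matroids the gap is $O(\log d)$, and we do not know whether the logarithm is necessary.

Our single-item mechanism can be evaluated in polynomial time. For general matroids we define the allocation probabilities explicitly, but we do not give an efficient algorithm for computing them.

\section{Related Work}

\noindent\textbf{Work on private valuations.}
Eden, Goldner, and Zheng~\cite{EGZ22} gave an $O(\log^2 n)$-approximation for $n$ bidders with valuations that are submodular over signals (SOS). They also introduced the device on which our truthfulness argument rests, namely comparing a bidder to lower estimates of her rivals' values.

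The work closest to ours is that of Eden, Feldman, Goldner, Mauras, and Mohan~\cite{EFGMM23}. They introduced $d$-self-bounding valuations, after the self-bounding functions of probability theory~\cite{BLM00}, and gave the $O(d)$-approximation mentioned above, whose ratio is $5.55$ for $d=1$. Their mechanism rounds values to a randomly shifted geometric grid, breaks ties at random, and allocates in proportion to the probability that a bidder comes first. We follow this template, and the weights $1/(k(k+1))$ that we use also arise in their analysis. We differ in the rounding, in the use of a sample, and in the way influence is charged.

Eden, Feldman, Mauras, and Mohan~\cite{EFMM24} improved the ratio for monotone SOS valuations to $5$, and obtained the tight ratio of $d+1$ for $d$-critical valuations under matroid constraints. We are not aware of a published guarantee for $d$-self-bounding valuations under general matroid constraints.

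\par\medskip
\noindent\textbf{Work on public valuations.}
When only the signals are private, Eden et al.~\cite{EFFGK19} obtained a $4$-approximation for SOS valuations by random sampling, a technique that goes back to prior-free auctions~\cite{GHKSW06}. For a single item the ratio was improved to $2$ for binary signals by Amer and Talgam-Cohen~\cite{AT21}, and to about $3.315$ for general signals by Lu, Sun, and Zhou~\cite{LSZ22}. Feldman~\cite{F26} recently showed that the optimal ratio of a universally truthful mechanism is $3$. In~\cite{EFFGK19} the sample supplies the signals on which the other bidders are evaluated, and its members cannot win. In our mechanism all signals are used and everyone can win. The sample only thins out the competition.

\section{Preliminaries}
\label{sec:prelim}

Let $N=\{1,\dots,n\}$, $n\geq 2$, be a set of bidders. Bidder $i$ has a signal $s_i$ from an arbitrary set $\Sigma_i$, and a valuation $v_i:\Sigma_1\times\dots\times\Sigma_n\to\mathbb{R}_{\geq0}$. Both are private. For $i\neq j$, the \emph{lower estimate} of $v_j$ with respect to $i$ is
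\[
v_j^{(i)}(s)=\inf_{o\in\Sigma_i}v_j(o,s_{-i}).
\]
It does not depend on $s_i$. For $d\geq1$, the valuation $v_j$ is \emph{$d$-self-bounding} if for every $s$,
\[
\sum_{i\neq j}\bigl(v_j(s)-v_j^{(i)}(s)\bigr)\leq d\cdot v_j(s).
\]
One may also include the bidder's own signal in this sum. Leaving it out enlarges the class, so our upper bounds hold under either convention.

The sets of bidders that can be served together are the independent sets of a matroid on $N$ with rank function $r$. We assume that every singleton is independent. A single item is the case $r(N)=1$. We write $\spn(X)=\{i: r(X\cup\{i\})=r(X)\}$. By a theorem of Edmonds~\cite{E70}, a vector $x\geq0$ is the vector of marginals of a distribution over independent sets if and only if
\begin{equation}
\label{eq:polytope}
\sum_{i\in A}x_i\leq r(A)\qquad\text{for all }A\subseteq N.
\end{equation}

A \emph{mechanism} receives a signal and a valuation from each bidder. It returns a vector $x$ of allocation probabilities satisfying~\eqref{eq:polytope}, and a payment $p_i$ for each bidder. The utility of bidder $i$ is $x_iv_i(s)-p_i$, where $v_i$ is her true valuation and $s$ the true profile of signals. The mechanism is \emph{truthful} if, whenever the others report truthfully, a truthful report maximizes her utility and makes it nonnegative. This is ex post truthfulness in expectation, the notion used in~\cite{EGZ22,EFGMM23,EFMM24}. The mechanism provides an \emph{$\alpha$-approximation} if at every profile $\sum_i x_iv_i(s)\geq\OPT/\alpha$, where $\OPT$ is the maximum total value of an independent set. Until Corollary~\ref{cor:unknown}, $d$ is known and reports are restricted to $d$-self-bounding valuations.

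The following sufficient condition is the one used in~\cite{EGZ22,EFGMM23}, and goes back to Myerson~\cite{M81}.

\begin{lemma}
\label{lem:truthful}
Suppose that for every $i$ we have $x_i=g_i(v_i(s))$, where $g_i:\mathbb{R}_{\geq0}\to[0,1]$ is nondecreasing and is determined by the reports of the other bidders. Then there are payments that make the mechanism truthful.
\end{lemma}
\begin{proof}
If the reported value of bidder $i$ at the reported signals is $z'$, charge her $z'g_i(z')-\int_0^{z'}g_i$. Her report affects her outcome only through $z'$. If her true value is $z$, her utility is $(z-z')g_i(z')+\int_0^{z'}g_i\leq\int_0^zg_i$, with equality for $z'=z$.
\end{proof}

From now on we fix a profile of reports and write
\[
a_j=v_j(s),\qquad b_{ji}=v_j^{(i)}(s),\qquad \delta_{ji}=1-b_{ji}/a_j,
\]
with $\delta_{ji}=0$ if $a_j=0$. We call $\delta_{ji}\in[0,1]$ the \emph{influence} of $i$ on $j$. The only property of the valuations that we will use is
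\begin{equation}
\label{eq:budget}
\sum_{i\neq j}\delta_{ji}\leq d\qquad\text{for all }j\in N.
\end{equation}
This property is preserved when some of the bidders are deleted.

We order the bidders by decreasing $a_j$, breaking ties by index. For $X\subseteq N$, let $B(X)$ be the basis of $X$ that the greedy algorithm finds in this order, and let $\OPT(X)$ be its total value. We use three standard facts:
\begin{itemize}
\item for every $u$, the set $\{j\in B(X):a_j\geq u\}$ spans $\{j\in X:a_j\geq u\}$;
\item if $i\notin B(X)$, then $B(X\setminus\{i\})=B(X)$;
\item $\OPT(X)=\int_0^\infty r(\{j\in X:a_j\geq u\})\,du$.
\end{itemize}

\section{Lower Bounds}
\label{sec:lb}

Suppose that each of $d+1$ bidders can wipe out the values of all the others. Each of them can then pose as the only bidder worth serving, and a truthful mechanism has to honor all of these claims at once. This example is due to Eden et al.~\cite{EFFG18}, and the resulting bound is known (see~\cite{EFGMM23,EFMM24}). We include the proof because it shows what our upper bounds have to pay for.

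\begin{theorem}
\label{thm:lb}
Let $d\geq1$ be an integer and $n\geq d+1$. For a single item and $d$-self-bounding valuations, no truthful mechanism provides an $\alpha$-approximation for $\alpha<d+1$.
\end{theorem}
\begin{proof}
Let signals be in $\{0,1\}$, and fix $\eta>0$. For $i\leq d+1$ let
\[
v_i(s)=(1+\eta s_i)\prod_{j\leq d+1,\ j\neq i}s_j,
\]
and let the remaining bidders have value zero. Each valuation depends on at most $d$ rivals, so it is $d$-self-bounding.

Let $\mathbf 1$ be the profile in which all signals are one, and let $s^i$ be obtained from it by setting $s_i=0$. For $i\leq d+1$, bidder $i$ has value $1+\eta$ at $\mathbf 1$ and value $1$ at $s^i$. Adding her two incentive constraints between these profiles gives $x_i(s^i)\leq x_i(\mathbf 1)$. Hence $x_i(s^i)\leq1/(d+1)$ for some $i\leq d+1$, and at $s^i$ she is the only bidder with positive value.
\end{proof}

If a bidder's own signal is counted in the definition, these valuations are $(d+\eta)$-self-bounding, where $\eta$ is arbitrarily small.

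\section{Rounding against a Fixed Set}
\label{sec:round}

Lemma~\ref{lem:truthful} suggests the following approach for a single item. Call bidder $i$ a candidate if $a_i\geq b_{ji}$ for all $j\neq i$, and give each candidate the same fixed probability. A bidder with maximum value is always a candidate, and under $d$-critical valuations the number of candidates is essentially $d+1$.

Under self-bounding valuations the approach fails. Let each valuation be the average of the rivals' signals, which are in $\{0,1\}$ and currently all equal to one. Then $d=1$, but all $n$ bidders are candidates, because an influence of $1/(n-1)$ is enough to break a tie. We would like an influence of size $\delta$ to matter only with probability $\delta$.

There is a rounding that does exactly this. Let $\Lambda$ be a Poisson process on $(0,\infty)$ with intensity $d\lambda/\lambda$. For $z>0$ let $\rd z$ be the largest point of $\Lambda$ that is at most $z$, which exists almost surely, and let $\rd0=0$. For $0<u\leq z$, the number of points in $(u,z]$ is Poisson with mean $\ln(z/u)$. It follows that for all $z>0$ and $0\leq u\leq z$,
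\begin{equation}
\label{eq:poisson}
\Pr\bigl[\rd u<\rd z\bigr]=1-u/z,\qquad\text{and $\rd z$ is uniform on $[0,z]$.}
\end{equation}

The test below is defined for any matroid and is parameterized by a set $S\subseteq N$. It is applied to a bidder $i$ with value $z$, given scores $c_j\geq0$ for her rivals.

\par\medskip
\noindent$\round$
\begin{enumerate}
\item Draw $\Lambda$. Independently, draw a ticket $t_j$ uniformly from $[0,1]$ for each bidder $j$.
\item Say that $j\in S\setminus\{i\}$ \emph{precedes} $i$ if $\rd{c_j}>\rd z$, or if $\rd{c_j}=\rd z$ and $t_j<t_i$.
\item Bidder $i$ \emph{passes} if $z>0$ and she is not in the span of the bidders who precede her.
\end{enumerate}

Let $F_i(z,c,S)$ be the probability that she passes. This probability is nondecreasing in $z$, nonincreasing in each $c_j$, and nonincreasing in $S$. It depends on $S$ only through $S\setminus\{i\}$. We consider two choices of scores:
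\[
P_i(S)=F_i\bigl(a_i,(b_{ji})_{j\neq i},S\bigr)
\qquad\text{and}\qquad
Q_i(S)=F_i\bigl(a_i,(a_j)_{j\neq i},S\bigr).
\]
The first is what a truthful mechanism can use. The second is easier to analyze, and $P_i(S)\geq Q_i(S)$.

A bidder with value zero never passes, and never precedes a bidder with positive value. We may therefore delete such bidders, and assume in the analysis that all $a_j$ are positive. Let $G$ be the set of members of $S$ who pass when the scores are the actual values, using the same $\Lambda$ and the same tickets for everyone. Then $G$ is a greedy basis of $S$ for the weights $\rd{a_j}$. In particular,
\begin{equation}
\label{eq:base}
\sum_{i\in S}Q_i(S)=\E\,|G|\leq r(N).
\end{equation}

For the rest of this section we consider a single item, so a bidder passes if nobody precedes her. The probability of passing then has a closed form. Let $w_k=1/(k(k+1))$ and $u^+=\max\{u,0\}$.

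\begin{lemma}
\label{lem:formula}
Let $z>0$. Let $c_{(1)}\geq c_{(2)}\geq\cdots$ be the scores of the bidders in $S\setminus\{i\}$, followed by zeros. Then
\[
F_i(z,c,S)=\frac{1}{\max\{z,c_{(1)}\}}\sum_{k\geq1}w_k\,(z-c_{(k)})^+.
\]
\end{lemma}
\begin{proof}
Let $M=\max\{z,c_{(1)}\}$ and $\tau=\rd M$, which is uniform on $[0,M]$. Let $m(\tau)$ be the number of bidders in $S\setminus\{i\}$ with score at least $\tau$. Bidder $i$ passes if and only if $\tau\leq z$ and her ticket is smaller than the tickets of these $m(\tau)$ bidders. Thus
\[
F_i(z,c,S)=\frac1M\int_0^z\frac{d\tau}{1+m(\tau)}.
\]
The lemma follows because $1/(1+m)=\sum_{k>m}w_k$, and $k>m(\tau)$ holds exactly when $c_{(k)}<\tau$.
\end{proof}

We next bound the gain from lowering the scores by a linear function of the influences. It is essential that the coefficients of this function sum to one and do not depend on $z$.

Consider a nonempty set $T$ of bidders, and number its members $1,\dots,|T|$ in the order of Section~\ref{sec:prelim}, so that $a_1\geq a_2\geq\cdots$. Define
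\[
W_k(T)=w_k\,\frac{a_k}{a_1}\quad\text{for }k\geq2,\qquad
W_1(T)=1-\sum_{k\geq2}W_k(T).
\]
Since $\sum_{k\geq2}w_k=1/2$, these weights form a probability distribution on $T$ with $W_1(T)\geq1/2$. Outside the proof of the next lemma, $W_j(T)$ denotes the weight received by bidder $j$.

\begin{lemma}
\label{lem:linear}
Let $i\notin T$ and $z>0$. For $j\in T$ let $c_j=(1-\delta_j)a_j$, where $\delta_j\in[0,1]$. Then
\[
F_i(z,c,T)\leq F_i(z,a,T)+\sum_{j\in T}W_j(T)\,\delta_j.
\]
\end{lemma}
\begin{proof}
Number the members of $T$ as above, and set $a_k=c_k=\delta_k=0$ for $k>|T|$. Nothing changes if $z$, $a$, and $c$ are multiplied by a common factor, so we may assume that $a_1=1$. Write $W_1=W_1(T)$, and let
\[
R=\sum_{k\geq2}w_k(z-c_k)^+,\qquad
R_0=\sum_{k\geq2}w_k(z-a_k)^+,\qquad
L=\sum_{k\geq2}w_ka_k\delta_k.
\]
Note that $R\leq R_0+L$ and $R\leq z/2$, and that the sum in the statement equals $W_1\delta_1+L$.

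The weights $w_k$ are decreasing, while the numbers $(z-c_{(k)})^+$ are nondecreasing. By the rearrangement inequality, replacing $c_{(k)}$ with $c_k$ can only increase the sum in Lemma~\ref{lem:formula}. Since also $c_{(1)}\geq c_1$, we have
\[
F_i(z,c,T)\leq\frac{(z-c_1)^+/2+R}{\max\{z,c_1\}}
\qquad\text{and}\qquad
F_i(z,a,T)=\frac{(z-1)^+/2+R_0}{\max\{z,1\}}.
\]
We distinguish three cases.

\par\smallskip\noindent\emph{Case 1: $z\geq1$.}
Both denominators equal $z$, and the difference between the two fractions is at most $(\delta_1/2+L)/z\leq W_1\delta_1+L$.

\par\smallskip\noindent\emph{Case 2: $z<1$ and $c_1\geq z$.}
Now $F_i(z,a,T)=R_0$. Using $c_1=1-\delta_1$ and $R/c_1\leq1/2\leq W_1$, we obtain
\begin{equation}
\label{eq:case2}
\frac{R}{c_1}=R+\delta_1\frac{R}{c_1}\leq R_0+L+W_1\delta_1,
\end{equation}
as required.

\par\smallskip\noindent\emph{Case 3: $z<1$ and $c_1<z$.}
Again $F_i(z,a,T)=R_0$, and it suffices to show that
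\[
\frac{z-c_1}{2z}+\frac Rz\leq R_0+L+W_1(1-c_1).
\]
The quantities $R$, $R_0$, $L$, and $W_1$ do not depend on $c_1$. Both sides are therefore affine in $c_1$, and we only need to check the endpoints of $[0,z]$. For $c_1=z$ the inequality is~\eqref{eq:case2}. For $c_1=0$ we use that $(1-c_k/z)^+\leq1-c_k$, which holds because $z<1$ and $c_k\leq1$. The left-hand side is then
\[
\frac12+\sum_{k\geq2}w_k\Bigl(1-\frac{c_k}z\Bigr)^+
\leq1-\sum_{k\geq2}w_kc_k=W_1+L,
\]
and this is at most the right-hand side.
\end{proof}

It remains to add up these bounds over all bidders. The only complication is that a member of $S$ is not compared to herself, so she faces slightly different weights than the other bidders do.

\begin{theorem}
\label{thm:excess}
For a single item and any $S\subseteq N$,
\[
\sum_{i\in N}P_i(S)\leq\sum_{i\in N}Q_i(S)+d+1.
\]
\end{theorem}
\begin{proof}
If $S$ is empty then $P_i(S)=Q_i(S)$ for all $i$, so assume that it is not. We first claim that for distinct $i,j\in S$,
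\begin{equation}
\label{eq:mono}
W_j(S)\leq W_j(S\setminus\{i\}).
\end{equation}
Consider what happens when $i$ is inserted into $S\setminus\{i\}$.
\begin{itemize}
\item If $j$ was not first, then her position and the largest value can only increase, so her weight can only decrease.
\item If $j$ was first and remains first, then for each $k\geq2$ the $k$th largest value can only increase. The remainder that is left for $j$ can thus only decrease.
\item If $j$ was first and is overtaken by $i$, then her weight drops from at least $1/2$ to at most $w_2=1/6$.
\end{itemize}
This proves~\eqref{eq:mono}.

Set $W_i(S)=0$ for $i\notin S$. We next show that for every $i\in N$,
\begin{equation}
\label{eq:each}
P_i(S)-Q_i(S)\leq W_i(S)+\sum_{j\in S\setminus\{i\}}W_j(S)\,\delta_{ji}.
\end{equation}
For $i\notin S$ this is Lemma~\ref{lem:linear} with $T=S$, and for $S=\{i\}$ the left-hand side is zero. Otherwise we apply the lemma with $T=S\setminus\{i\}$. The differences $W_j(S\setminus\{i\})-W_j(S)$, for $j\in T$, are nonnegative by~\eqref{eq:mono}, and they sum to $W_i(S)$. Since $\delta_{ji}\leq1$, inequality~\eqref{eq:each} follows.

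Summing~\eqref{eq:each} over $i$ and using~\eqref{eq:budget}, we get
\[
\sum_{i\in N}\bigl(P_i(S)-Q_i(S)\bigr)\leq1+\sum_{j\in S}W_j(S)\sum_{i\neq j}\delta_{ji}\leq1+d.\qedhere
\]
\end{proof}

Let us see what this gives for $S=N$. By~\eqref{eq:base} and Theorem~\ref{thm:excess}, the allocation $x_i=P_i(N)/(d+2)$ is feasible. By~\eqref{eq:poisson}, the expected value of the bidder in $G$ is at least $\OPT/2$. We thus obtain a truthful $2(d+2)$-approximation.

The factor of two is not an artifact of the analysis. If the number of bidders with value at least $u$ grows quickly enough as $u$ decreases, then the value of the bidder in $G$ is typically just above $\rd{\OPT}$.

\section{Rounding against a Random Sample}
\label{sec:sample}

The rounding loses half of the welfare only when the best bidder has many rivals of comparable value. In that situation the welfare could be recovered by letting several of these rivals pass. We achieve this by making $S$ smaller, which is affordable because the term $d+1$ in Theorem~\ref{thm:excess} does not depend on $S$. The mechanism has a scaling parameter $\rho$.

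\par\medskip
\noindent\sar
\begin{enumerate}
\item \textbf{Sample:} Let $S$ be a random set that contains each bidder independently with probability $1/3$.
\item \textbf{Round:} For each bidder $i$, let $y_i=\E_S[P_i(S)]$ be the probability that she passes $\round$ against the lower estimates of her rivals. Serve her with probability $x_i=y_i/\rho$.
\end{enumerate}

The lower estimates $b_{ji}$ do not depend on the report of bidder $i$, and $y_i$ is nondecreasing in $a_i$. By Lemma~\ref{lem:truthful} the mechanism is truthful, provided that $\rho$ is large enough for $x$ to be feasible. Furthermore, $Q_i(S)$ is independent of the event $i\in S$. Hence
\begin{equation}
\label{eq:three}
\E_S[Q_i(S)]=3\Pr[i\in G],
\end{equation}
where the probability is over $S$, $\Lambda$, and the tickets.

We now show that sampling recovers all of the lost welfare. A bidder in the optimal solution fails the test only if there are strong rivals in the sample, and these rivals then contribute welfare of their own. At a sampling rate of $1/3$ the two effects balance. We prove this for all matroids.

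\begin{lemma}
\label{lem:welfare}
For any matroid, $\sum_{i\in N}a_iy_i\geq\OPT$.
\end{lemma}
\begin{proof}
By~\eqref{eq:three} and the inequality $P_i(S)\geq Q_i(S)$,
\begin{equation}
\label{eq:split}
\sum_{i\in N}a_iy_i\geq3\,\E\sum_{i\in G}\rd{a_i}+3\,\E\sum_{i\in G}\bigl(a_i-\rd{a_i}\bigr).
\end{equation}
We bound the two terms separately. Let $O$ be an independent set of value $\OPT$. For $i\in O$, let $h_i$ be the largest $u>0$ such that $i\in\spn\{j\in S\setminus\{i\}:a_j\geq u\}$, and let $h_i=0$ if there is no such $u$. The random variable $h_i$ depends only on $S\setminus\{i\}$. Let $H=\sum_{i\in O}\E[h_i]$.

For the first term, fix $S$ and $u>0$. The set
\[
\{i\in O\cap S:a_i\geq u\}\cup\{i\in O\setminus S:h_i\geq u\}
\]
is independent, and it lies in the span of $S_u=\{j\in S:a_j\geq u\}$. Its size is therefore at most $r(S_u)$. Integrating over $u$ gives
\[
\OPT(S)\geq\sum_{i\in O\cap S}a_i+\sum_{i\in O\setminus S}h_i,
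\]
and hence $\E[\OPT(S)]\geq\OPT/3+2H/3$. Now $G$ has maximum rounded weight among the independent subsets of $S$, so its rounded weight is at least that of $B(S)$. Since $\E\rd{a_i}=a_i/2$, we obtain
\begin{equation}
\label{eq:first}
3\,\E\sum_{i\in G}\rd{a_i}\geq\frac32\,\E[\OPT(S)]\geq\frac{\OPT}2+H.
\end{equation}

For the second term, fix $S$ and consider $i\in O\cap S$. Every bidder who precedes $i$ has value at least $\rd{a_i}$. If $\rd{a_i}>h_i$ then these bidders do not span $i$, so $i\in G$. As $\rd{a_i}$ is uniform on $[0,a_i]$, the expected contribution of $i$ to $\sum_{j\in G}(a_j-\rd{a_j})$ is at least
\[
\frac{\bigl((a_i-h_i)^+\bigr)^2}{2a_i}\geq\frac{a_i}2-h_i.
\]
The event $i\in S$ has probability $1/3$ and is independent of $h_i$. The contributions of all other bidders are nonnegative. Therefore
\begin{equation}
\label{eq:second}
3\,\E\sum_{i\in G}\bigl(a_i-\rd{a_i}\bigr)\geq\frac{\OPT}2-H.
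\end{equation}
Substituting~\eqref{eq:first} and~\eqref{eq:second} into~\eqref{eq:split} completes the proof.
\end{proof}

\begin{theorem}
\label{thm:main}
For a single item and $d$-self-bounding valuations, \sar with $\rho=d+4$ is truthful and provides a $(d+4)$-approximation.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:excess} and~\eqref{eq:three},
\[
\sum_{i\in N}y_i\leq\sum_{i\in N}\E_S[Q_i(S)]+d+1=3\,\E|G|+d+1\leq d+4.
\]
Thus $x$ is feasible. Truthfulness follows from Lemma~\ref{lem:truthful}, and the approximation ratio from Lemma~\ref{lem:welfare}.
\end{proof}

The mechanism needs the exact values of the probabilities $y_i$. For a single item they can be computed efficiently.

\begin{theorem}
For a single item, given the values $a_j$ and the lower estimates $b_{ji}$, the allocation and payments of \sar can be computed with polynomially many arithmetic operations and evaluations of logarithms.
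\end{theorem}
\begin{proof}
Fix a bidder $i$ with value $z>0$. Sort her rivals so that their lower estimates are $c_1\geq\dots\geq c_{n-1}$, and let $c_n=0$. Let $k$ be the first rival in $S$, and let $l$ be the first rival in $S$ whose ticket is smaller than $t_i$. In each case we use the index $n$ if there is no such rival.

Bidder $i$ passes if and only if $\Lambda$ has a point in $(c_l,z]$ and no point in $(z,c_k]$. These intervals are disjoint, so by~\eqref{eq:poisson},
\[
y_i=\sum_{1\leq k\leq l\leq n}\pi_{kl}\,\frac{(z-c_l)^+}{\max\{z,c_k\}},
\]
where $\pi_{kl}$ is the probability of the pair $(k,l)$. Given $t_i=t$, each rival is independently outside $S$, in $S$ with a larger ticket, or in $S$ with a smaller ticket, with probabilities $2/3$, $(1-t)/3$, and $t/3$. Hence $\pi_{kl}$ is the integral over $[0,1]$ of an explicit polynomial of degree less than $n$. The payment requires the integral of each term with respect to $z$, which is elementary.
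\end{proof}

The bound on $\sum_iy_i$ is tight to within one. Let $d$ be an integer, let signals be in $\{0,1\}$ and all equal to one, and let $v_j(s)=\prod_{i\leq d,\,i\neq j}s_i$. The first $d$ bidders have $y_i=1$, and each of the others has $y_i=3(1-(2/3)^n)/n$. As $n$ grows, $\sum_iy_i$ tends to $d+3$.

\section{Matroids and Unknown Influence}
\label{sec:matroid}

The only part of the above argument that is specific to a single item is Theorem~\ref{thm:excess}. For general matroids we replace it with a comparison against two bases: the greedy basis of the sample, and the greedy basis of the sampled bidders with small tickets.

Say that $i$ \emph{demotes} $j$ if $\rd{b_{ji}}<\rd{a_j}$. By~\eqref{eq:poisson}, this happens with probability $\delta_{ji}$. For $X\subseteq N$, let $D_i(X)$ be the event that $i$ demotes some member of $B(X\setminus\{i\})$.

\begin{lemma}
\label{lem:demote}
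For every fixed $X\subseteq N$, $\sum_{i\in N}\Pr[D_i(X)]\leq(d+1)\,r(N)$.
\end{lemma}
\begin{proof}
The members of $B(X)$ contribute at most $r(N)$ to the sum. For every other bidder $i$ we have $B(X\setminus\{i\})=B(X)$, and thus $\Pr[D_i(X)]\leq\sum_{j\in B(X)}\delta_{ji}$. By~\eqref{eq:budget} these bounds add up to at most $d\,|B(X)|$.
\end{proof}

\begin{theorem}
\label{thm:matroid}
For any matroid and $d$-self-bounding valuations, \sar with $\rho=d+4+3\ln(d+1)$ is truthful and provides a $\rho$-approximation.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:truthful} and~\ref{lem:welfare} it suffices to show that $\sum_{i\in A}y_i\leq\rho\,r(A)$ for every $A\subseteq N$. Deleting the bidders outside $A$ preserves~\eqref{eq:budget} and can only increase $y_i$ for $i\in A$. We may therefore assume that $A=N$, and we write $r=r(N)$.

Fix $t\in(0,1)$. Draw $S$, $\Lambda$, and the tickets, and let $R=\{j\in S:t_j<t\}$. For scores $c$ define
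\[
Z_i(c)=\{j\in S\setminus\{i\}:\rd{c_j}>\rd{a_i}\}\ \cup\ \{j\in R\setminus\{i\}:\rd{c_j}\geq\rd{a_i}\}.
\]
This is the set of bidders who would precede $i$ if her ticket were $t$. Consider the events
\begin{align*}
C_i&:\quad i\notin\spn\,Z_i\bigl((b_{ji})_{j\neq i}\bigr),\\
T_i&:\quad i\notin\spn\,Z_i\bigl((a_j)_{j\neq i}\bigr),\\
E_i&:\quad i\notin\spn\{j\in R\setminus\{i\}:a_j\geq a_i\}.
\end{align*}
Then $y_i=\int_0^1\Pr[C_i]\,dt$. Likewise $\E_S[Q_i(S)]=\int_0^1\Pr[T_i]\,dt$, so by~\eqref{eq:three},
\begin{equation}
\label{eq:T}
\sum_{i\in N}\int_0^1\Pr[T_i]\,dt=3\,\E|G|\leq3r.
\end{equation}

We claim that
\begin{equation}
\label{eq:cover}
C_i\subseteq T_i\cup D_i(R)\cup\bigl(D_i(S)\cap E_i\bigr).
\end{equation}
Assume that $C_i$ holds and $D_i(R)$ does not, and write $Z=Z_i((b_{ji})_{j\neq i})$. The members of $B(R\setminus\{i\})$ with $a_j\geq\rd{a_i}$ are not demoted, so they belong to $Z$. They span
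\[
\{j\in R\setminus\{i\}:a_j\geq\rd{a_i}\},
\]
which is the second part of $Z_i((a_j)_{j\neq i})$ and contains the set in the definition of $E_i$. Since $Z$ does not span $i$, the event $E_i$ holds.

Now assume in addition that $D_i(S)$ does not hold, and let $\lambda$ be the first point of $\Lambda$ above $a_i$. The members of $B(S\setminus\{i\})$ with $a_j\geq\lambda$ are not demoted, so they also belong to $Z$. They span $\{j\in S\setminus\{i\}:a_j\geq\lambda\}$, which is the first part of $Z_i((a_j)_{j\neq i})$. Hence $Z$ spans both parts, and $T_i$ holds. This proves~\eqref{eq:cover}.

The sets $R$ and $S$ are independent of $\Lambda$. By Lemma~\ref{lem:demote}, each of $\sum_i\Pr[D_i(R)]$ and $\sum_i\Pr[D_i(S)]$ is at most $(d+1)r$.

To bound the events $E_i$ we use Karger's sampling argument~\cite{K98}. The members $i$ of $R$ for which $E_i$ holds form an independent set, because in order of decreasing value none of them is spanned by the earlier ones. Moreover, $E_i$ is independent of the event $i\in R$, which has probability $t/3$. It follows that $\sum_i\Pr[E_i]\leq3r/t$.

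Combining these bounds with~\eqref{eq:T} and~\eqref{eq:cover}, we obtain
\[
\sum_{i\in N}y_i\leq r\left(3+(d+1)+\int_0^1\min\Bigl\{d+1,\frac3t\Bigr\}\,dt\right).
\]
If $d\geq2$, the integral equals $3+3\ln((d+1)/3)$, which is less than $3\ln(d+1)$. If $1\leq d\leq2$, it equals $d+1$. This is again at most $3\ln(d+1)$, since the inequality holds for $d=1$ and $d=2$ and the logarithm is concave.
\end{proof}

So far the seller had to know $d$ in order to choose $\rho$. She cannot simply compute it from all the reports, because a bidder could then change the scaling of her own allocation. As in~\cite{EFGMM23}, we instead scale each bidder according to the reports of the others.

Let $\rho(d)$ be the ratio of Theorem~\ref{thm:main} for a single item, and that of Theorem~\ref{thm:matroid} for a general matroid. Bidders may now report any valuation that is $d$-self-bounding for some finite $d$.

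\begin{corollary}
\label{cor:unknown}
There is a truthful mechanism that does not depend on $d$ and that, for every $d\geq1$, provides a $(\rho(d)+1)$-approximation on all profiles of $d$-self-bounding valuations.
\end{corollary}
\begin{proof}
Let $d_j\geq1$ be the smallest number for which the reported valuation of bidder $j$ is $d_j$-self-bounding. Let $d_{-i}=\max_{j\neq i}d_j$, and set
\[
x_i=\frac{y_i}{\rho(d_{-i})+1}.
\]
The denominator does not depend on the report of $i$, so Lemma~\ref{lem:truthful} applies. If all valuations are $d$-self-bounding then $d_{-i}\leq d$ for all $i$, and the ratio follows from Lemma~\ref{lem:welfare}, which makes no assumption on the influences.

For feasibility, let $k$ be a bidder with maximum $d_k$, and let $d'=d_{-k}$. Then $d_{-i}\geq d'$ for all $i$. Deleting $k$ can only increase $y_i$ for $i\neq k$, and the remaining bidders satisfy~\eqref{eq:budget} with $d'$ in place of $d$. The proofs of Theorems~\ref{thm:main} and~\ref{thm:matroid} therefore show that for every nonempty $A\subseteq N$,
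\[
\sum_{i\in A}y_i\leq\rho(d')\,r(A\setminus\{k\})+1\leq\bigl(\rho(d')+1\bigr)\,r(A).
\]
Thus $x$ satisfies~\eqref{eq:polytope}.
\end{proof}

\section*{Discussion}

Theorems~\ref{thm:lb} and~\ref{thm:main} show that, up to an additive constant, the cost of interdependence for a single item is the total influence that rivals have on a valuation. It matters little whether this influence is held by $d$ bidders or spread over many. The lower bound uses binary signals and fixed monotone valuations, whereas the upper bound allows arbitrary signals and private, possibly nonmonotone, valuations. This additional generality therefore also costs no more than an additive constant.

The ratio $d+4$ has three parts. The term $d$ pays for influence and cannot be avoided. A further $3$ is the reciprocal of the sampling rate, which is dictated by the balance in Lemma~\ref{lem:welfare}. The last unit arises because a bidder is not compared to herself. It may be possible to remove this unit by a better analysis, but the example at the end of Section~\ref{sec:sample} shows that \sar cannot be used with $\rho<d+3$.

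Our mechanism is truthful only in expectation. In a single run of the test, the number of bidders who pass can be much larger than $\rho$, and feasibility holds only after averaging. Feldman's lower bound~\cite{F26} shows that universal truthfulness requires a ratio of at least $3$ already for $d=1$. Whether the ratio $d+O(1)$ can be achieved under that requirement is not addressed by our results.

Finally, Theorem~\ref{thm:matroid} is asymptotically optimal in the worst case over all matroids, but it need not be optimal for a given one. With $k$ identical items, for instance, the example of Theorem~\ref{thm:lb} only gives a lower bound of $(d+1)/k$. It would be interesting to determine how the optimal ratio depends on the matroid.

\end{document}
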